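\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{introK}{Theorem \ref{thmK}}
\newtheorem*{introCY}{Theorem \ref{thmCY}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ov}{\overline}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\overline\partial}}
\newcommand{\vp}{\varphi}

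\title[Hypercommutative formality from two differentials]{Hypercommutative formality of K\"ahler and\\ Calabi--Yau manifolds from two differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici and Horel proved, by means of mixed Hodge theory, that the Dolbeault and de Rham hypercommutative algebras of a compact Calabi--Yau manifold are formal and quasi-isomorphic. We give an elementary proof. The two algebras have the same operations, so the difference of their differentials is a derivation of these operations, and its kernel provides the required quasi-isomorphisms. The same argument covers the analogous theorem for compact K\"ahler manifolds. In the Calabi--Yau case we also obtain an explicit isomorphism between the two algebras, for any K\"ahler metric.
\end{abstract}

\maketitle

\section{Introduction}

The Dolbeault complex of polyvector fields on a compact Calabi--Yau manifold is a Batalin--Vilkovisky (BV) algebra, which Barannikov and Kontsevich \cite{BK} used to construct hypercommutative operations on its cohomology. Drummond-Cole and Vallette \cite{DCV} extended these to a homotopy hypercommutative structure, and the formulas of Khoroshkin, Markarian and Shadrin \cite{KMS} define strict operations on the complex itself. The question of whether this structure is formal goes back to \cite{DCV}. Drummond-Cole \cite{DC} settled some cases of dimension at most four by counting degrees, and Cirici and Horel \cite{CH} settled it in general.

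The proof in \cite{CH} is, to our knowledge, the only one available in arbitrary dimension. It puts complex mixed Hodge structures on the algebra and on its governing operad. It then compares mixed Hodge complexes with complexes of mixed Hodge structures as symmetric monoidal $\infty$-categories, deduces formality from purity, and appeals to a rigidification theorem. The Dolbeault case is finally reached from the de Rham case by homotopy transfer.

\medskip

The purpose of this paper is to show that the classical argument of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} can replace all of these steps. As explained in \cite{CH}, that argument does not work with the kernel of the BV-operator $\Delta$, which is not closed under products. We use a different kernel. The hypercommutative operations are universal expressions in the product and in one unary operator $\vp=h\Delta$, where $h$ is the homotopy given by Hodge theory. The Dolbeault and de Rham algebras have different differentials and different BV-operators, but \emph{they have the same $\vp$}, and hence the same operations. Subtracting their Leibniz rules shows that the difference $\delta$ of the two differentials is a derivation of all the operations. So $\Ker(\delta)$ is a subalgebra of both, and it maps onto the cohomology. Apart from the formulas of \cite{KMS}, which define the algebras in question, we only need the Hodge theorem and the K\"ahler identities. There are two applications.

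\subsection*{I. K\"ahler manifolds}
Let $\Aa$ be the algebra of complex differential forms on a compact K\"ahler manifold. Cao and Zhou \cite{CZ1}, \cite{CZ2} studied the BV-algebras
\[\Aa_\Dol=(\Aa,\delb,\wedge,-i\del^*)\quad\text{and}\quad\Aa_\dR=(\Aa,\delb+\del,\wedge,i(\delb^*-\del^*)).\]
Here $\delta=\del$, and we recover \cite[Theorem 4.4]{CH}.

\begin{introK}
Let $M$ be a compact K\"ahler manifold. With their canonical hypercommutative structures, $\Aa_\Dol$ and $\Aa_\dR$ are formal, and they are quasi-isomorphic to each other.
\end{introK}

\subsection*{II. Calabi--Yau manifolds}
Suppose that $M$ also has a holomorphic volume form. Contraction with this form is a linear isomorphism $\eta$ from the algebra $\Ll$ of polyvector-valued $(0,*)$-forms to $\Aa$. Write $D_\eta=\eta^{-1}D\eta$ for an operator $D$ on $\Aa$. The BV-algebra of \cite{BK} and its de Rham counterpart from \cite{CH} are
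\[\Ll_\Dol=(\Ll,\delb_\eta,\wedge,\del_\eta)\quad\text{and}\quad
\Ll_\dR=(\Ll,\delb_\eta+\del^*_\eta,\wedge,\del_\eta-\delb^*_\eta).\]
Now $\delta=\del^*_\eta$. We obtain the main theorem of Cirici and Horel \cite[Theorem 4.11]{CH}, with an isomorphism in place of their quasi-isomorphism.

\begin{introCY}
Let $M$ be a compact Calabi--Yau manifold, with any K\"ahler metric. With their canonical hypercommutative structures, $\Ll_\Dol$ and $\Ll_\dR$ are formal, and they are isomorphic to each other.
\end{introCY}

The isomorphism is $\exp(i\Lambda_\eta)$, where $\Lambda$ is the dual Lefschetz operator. It also gives a short proof that $\Ll_\dR$ is a BV-algebra. The proof of this fact in \cite{CH} takes the volume form to be parallel, which we do not need.

\medskip

Several ingredients have appeared before. The zig-zag through the kernel of a second differential is due to \cite{DGMS}. The formality of $(\Ll,\delb_\eta,\wedge)$ as a commutative algebra was proved by Zhou \cite[Theorem 3.3]{Zh}, and Cavalcanti \cite{Ca} obtained it from that zig-zag in the wider setting of generalized K\"ahler geometry. The agreement of the two operators $\vp$ is implicit in the computation of bidegrees in \cite{CH}. It has a precursor in \cite{CZ2}, where a single series is shown to solve the Maurer--Cartan equations of both $\Aa_\Dol$ and $\Aa_\dR$. Conjugation by the exponential of a contraction operator is a familiar device in Poisson geometry \cite{FM}, \cite{DSV}. Our contribution is the observation that $\delta$ is a derivation of all the hypercommutative operations, together with the isomorphism above. No result of \cite{CH} is used.

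Section \ref{secBV} recalls how the hypercommutative structures are defined. Section \ref{secFormal} contains the formality argument, which is purely algebraic, and Section \ref{secGeom} checks its hypotheses in the two geometric cases.

\section{Batalin--Vilkovisky algebras and hypercommutative operations}\label{secBV}

We work with graded vector spaces over $\CC$. Differentials have degree $1$, the bracket $[-,-]$ is the graded commutator, and $\pm$ denotes a Koszul sign.

\subsection{Deformation retracts}

\begin{defi}
A \textit{deformation retract} of a complex $(A,d)$ is a pair $(\pi,h)$, consisting of a projector $\pi$ of degree $0$ and an operator $h$ of degree $-1$, such that
\[d\pi=\pi d=0\quad\text{and}\quad [d,h]=\Id-\pi.\]
It is \textit{adapted} to an odd operator $D$ if $D\pi=\pi D=[D,h]=0$.
\end{defi}

The last condition is linear in $D$. If $(\pi,h)$ is adapted to $\delta$ and $d+\delta$ is a differential, then $(\pi,h)$ is a deformation retract of $(A,d+\delta)$ as well.

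\subsection{Batalin--Vilkovisky and hypercommutative algebras}

\begin{defi}
A \textit{BV-algebra} $(A,d,\cdot,\Delta)$ is a unital commutative dg-algebra with an operator $\Delta$ of degree $-1$ and order at most two, such that $\Delta(1)=0$ and $\Delta^2=[d,\Delta]=0$. The condition on the order means that $[[[\Delta,a],b],c]=0$ for all $a,b,c\in A$, acting by multiplication.
\end{defi}

\begin{defi}
A \textit{hypercommutative algebra} is a complex $(A,d)$ with graded symmetric operations $m_n:A^{\otimes n}\to A$ of degree $4-2n$, for $n\geq 2$, which satisfy the generalized associativity relations of \cite{Ge} and the Leibniz rule
\begin{equation}\label{leibniz}
d\,m_n(x_1,\dots,x_n)=\sum_{j=1}^n\pm\, m_n(x_1,\dots,dx_j,\dots,x_n).
\end{equation}
It is \textit{formal} if a zig-zag of quasi-isomorphisms of hypercommutative algebras connects it to its cohomology, taken with the induced operations and the zero differential.
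\end{defi}

The associativity relations are multilinear identities among the $m_n$. All we need to know about them is that they pass to subalgebras and quotients.

\subsection{The operations associated with a deformation retract}

The following is the case $\phi_1=\vp$ and $\phi_j=0$ for $j>1$ of the construction in \cite[Section 1]{KMS}.

\begin{theo}[Khoroshkin--Markarian--Shadrin]\label{KMS}
There are universal $n$-ary expressions $\theta_n$, for $n\geq 2$, each a finite linear combination of composites of a commutative product and $n-2$ copies of a unary operation, with the following property. Let $(A,d,\cdot,\Delta)$ be a BV-algebra, and let $\vp$ be an operator of degree $-2$ such that
\begin{equation}\label{gauge}
d\,e^{z\vp}=e^{z\vp}(d+z\Delta)
\end{equation}
as formal series in $z$. Then the operations $m_n=\theta_n(\cdot,\vp)$ make $(A,d)$ a hypercommutative algebra.
\end{theo}

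For instance, $m_2$ is the product, and on elements of even degree
\[m_3(a,b,c)=\vp(abc)-\vp(ab)c-\vp(ac)b-\vp(bc)a+\vp(a)bc+\vp(b)ac+\vp(c)ab.\]
Note that $d$ and $\Delta$ do not occur in $\theta_n$.

\begin{lemm}\label{phi}
Let $(A,d,\cdot,\Delta)$ be a BV-algebra, and let $(\pi,h)$ be a deformation retract of $(A,d)$ adapted to $\Delta$. Then $\vp=h\Delta$ satisfies \eqref{gauge}.
\end{lemm}

\begin{proof}
From $\Delta h=-h\Delta$ and $\Delta^2=0$ we get $\vp^2=\vp\Delta=0$. So \eqref{gauge} reduces to $[d,\vp]=\Delta$, and indeed
\[[d,h\Delta]=[d,h]\Delta-h[d,\Delta]=(\Id-\pi)\Delta=\Delta.\qedhere\]
\end{proof}

We call $m_n=\theta_n(\cdot,h\Delta)$ the hypercommutative structure \textit{associated with} $(\pi,h)$.

\begin{rema}
This is the structure studied in \cite{CH}, except that the opposite sign convention for $h$ is used there. Changing the sign of $h$ multiplies $m_n$ by $(-1)^n$. Morphisms of hypercommutative algebras are the same in the two conventions, so our statements hold in both.
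\end{rema}

\section{Two differentials and formality}\label{secFormal}

We now compare two BV-structures on the same commutative algebra.

\begin{theo}\label{two}
Let $(A,d,\cdot,\Delta)$ and $(A,d+\delta,\cdot,\Delta')$ be BV-algebras with the same product, where $\delta^2=0$. Let $(\pi,h)$ be a deformation retract of $(A,d)$ adapted to $\delta$, $\Delta$ and $\Delta'$. Assume that:
\begin{enumerate}[(i)]
\item $h\Delta=h\Delta'$;
\item $[\delta,k]=\Id-\pi$ for some operator $k$ of degree $-1$.
\end{enumerate}
Give $(A,d)$ and $(A,d+\delta)$ the hypercommutative structures associated with $(\pi,h)$, and put $K=\Ker(\delta)$ and $I=\Img(\delta)$. Then
\[(A,d)\hookleftarrow(K,d)\hookrightarrow(A,d+\delta)\quad\text{and}\quad(K,d)\twoheadrightarrow(K/I,0)\]
are quasi-isomorphisms of hypercommutative algebras. In particular, $(A,d)$ and $(A,d+\delta)$ are formal and quasi-isomorphic.
\end{theo}

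\begin{proof}
By (i), the two hypercommutative algebras have the same operations $m_n$. Hence \eqref{leibniz} holds both for $d$ and for $d+\delta$, and by subtraction it holds for $\delta$. It follows that $K$ is closed under every $m_n$. It also follows that $I$ is an ideal of $K$, because $m_n$ is symmetric and
\[m_n(\delta a,x_2,\dots,x_n)=\delta\, m_n(a,x_2,\dots,x_n)\quad\text{for }a\in A\text{ and }x_2,\dots,x_n\in K.\]

Expanding $(d+\delta)^2=0$ gives $[d,\delta]=0$, so $d$ preserves $K$ and $I$. On $K$ it agrees with $d+\delta$. For $x\in K$, condition (ii) gives $x=\pi x+\delta kx$, whence $dx=-\delta dkx\in I$. Thus $d$ induces zero on $K/I$, and the three maps are morphisms of hypercommutative algebras.

The surjection has kernel $(I,d)$. Both inclusions have cokernel $(A/K,d)$, since $\delta(A)\subseteq K$. The operator $h$ anticommutes with $\delta$, so it acts on $I$ and on $A/K$. The projector $\pi$ induces zero on both, as $\pi\delta=\delta\pi=0$. Therefore $[d,h]=\Id$ on $I$ and on $A/K$. These complexes are acyclic, so the three maps are quasi-isomorphisms. Finally, they identify $K/I$, as a hypercommutative algebra, with the cohomology of $(A,d)$ and with that of $(A,d+\delta)$.
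\end{proof}

\begin{rema}
Suppose also that $h\pi=0$, as will be the case below. Then $hx=-\delta hkx$ for $x\in K$, so $h(K)\subseteq I$. The higher operations obtained by homotopy transfer along $(\pi,h)$ are sums over trees with at least one internal edge. Vertices are labelled by the $m_n$ and internal edges by $h$, the inputs lie in $\pi(A)\subseteq K$, and $\pi$ is applied at the root \cite[Section 10.3]{LV}. By induction, each internal edge carries an element of $I$. Since $I$ is an ideal of $K$ and $\pi(I)=0$, every such tree contributes zero. So the transferred higher operations vanish identically.
\end{rema}

\section{The geometric hypercommutative algebras}\label{secGeom}

Throughout this section, $M$ is a compact K\"ahler manifold of complex dimension $m$, and $\Aa=\bigoplus\Aa^{p,q}$ is its algebra of smooth complex differential forms.

\subsection{The canonical deformation retract}

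We recall the Hodge theorem and the K\"ahler identities from \cite[Chapter 0, Sections 6 and 7]{GH}.
\begin{enumerate}[(K1)]
\item The operators $\del,\delb,\del^*,\delb^*$ square to zero and anticommute in pairs, with the exceptions $[\del,\del^*]=[\delb,\delb^*]=\Box$.
\item The harmonic projector $\pi$ and the Green operator $G$ preserve bidegrees, and satisfy $\Box G=\Id-\pi$ and $G\pi=0$. Each of the four operators in (K1) commutes with $G$, and its composite with $\pi$ in either order is zero.
\item The adjoint $\Lambda$ of multiplication by the K\"ahler form commutes with $\del^*$, $\delb^*$ and $G$. Moreover, $[\Lambda,\delb]=-i\del^*$ and $[\Lambda,\del]=i\delb^*$.
\end{enumerate}

Put $h=\delb^*G$. Hypercommutative structures associated with $(\pi,h)$, or with its conjugate by $\eta$ in the Calabi--Yau case, are called \textit{canonical}.

\begin{lemm}\label{hodge}
The pair $(\pi,h)$ is a deformation retract of $(\Aa,\delb)$, adapted to $\del$, $\del^*$ and $\delb^*$. Furthermore,
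\[h\delb^*=0\quad\text{and}\quad[\del,\del^*G]=[\del^*,\del G]=\Id-\pi.\]
\end{lemm}

\begin{proof}
If $D$ and $E$ are among the four operators in (K1), then $[D,EG]=[D,E]G$ by (K2). This equals $\Id-\pi$ if $E$ is the adjoint of $D$, and zero otherwise. The relations $D\pi=\pi D=0$ are part of (K2), and $h\delb^*=(\delb^*)^2G=0$.
\end{proof}

\subsection{K\"ahler manifolds}

Consider the tuples
\[\Aa_\Dol=(\Aa,\delb,\wedge,-i\del^*)\quad\text{and}\quad\Aa_\dR=(\Aa,\delb+\del,\wedge,i(\delb^*-\del^*)).\]
They are BV-algebras \cite{CZ1}, \cite{CZ2}. Indeed, in each case (K3) shows that $\Delta$ is the commutator of the second order operator $\Lambda$ with the differential. The latter is a derivation, so $\Delta$ has order at most two. We have $\Delta(1)=0$ for degree reasons, and the other axioms follow from (K1).

\begin{theo}\label{thmK}
Let $M$ be a compact K\"ahler manifold. With their canonical hypercommutative structures, $\Aa_\Dol$ and $\Aa_\dR$ are formal, and they are quasi-isomorphic to each other.
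\end{theo}

\begin{proof}
Apply Theorem \ref{two} with $d=\delb$, $\delta=\del$ and $k=\del^*G$. The two BV-operators differ by $i\delb^*$, so all the hypotheses hold by Lemma \ref{hodge}.
\end{proof}

\subsection{Calabi--Yau manifolds}

Assume now that $M$ carries a nowhere vanishing holomorphic $m$-form $\Omega$. We impose no relation between $\Omega$ and the metric. Let $T$ be the holomorphic tangent bundle, and consider the commutative algebra
\[\Ll=\bigoplus_{p,q}\Ll^{p,q},\qquad\Ll^{p,q}=\Gamma\big(M,{\textstyle\bigwedge^p}T\otimes{\textstyle\bigwedge^q}\ov{T}^*\big),\]
graded by $p+q$. Let sections of $T$ act on $\Aa$ by interior product, and sections of $\ov T^*$ by exterior product. These operators anticommute, so $\Aa$ is an $\Ll$-module. Contraction with $\Omega$ is the isomorphism
\[\eta:\Ll^{p,q}\longrightarrow\Aa^{m-p,q},\qquad\eta(\alpha)=\alpha\cdot\Omega.\]
If $D$ has bidegree $(r,s)$ on $\Aa$, then $D_\eta=\eta^{-1}D\eta$ has bidegree $(-r,s)$ on $\Ll$. Thus $\delb_\eta$ and $\del^*_\eta$ have degree $1$, the operators $\del_\eta$, $\delb^*_\eta$ and $h_\eta$ have degree $-1$, and $\Lambda_\eta$ has degree $0$. Parities are unchanged, so (K1)--(K3) and Lemma \ref{hodge} carry over to $\Ll$.

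\begin{lemm}\label{local}
The operators $\delb_\eta$ and $\Lambda_\eta$ are derivations of $(\Ll,\wedge)$. The operator $\del_\eta$ has order at most two, and $\del_\eta(1)=0$.
\end{lemm}

\begin{proof}
Choose local holomorphic coordinates in which $\Omega=dz_1\wedge\dots\wedge dz_m$. (If $\Omega=f\,dw_1\wedge\dots\wedge dw_m$, replace $w_1$ by a primitive of $f$ with respect to $w_1$.) Locally, $\Ll$ is the exterior algebra over the smooth functions on the generators $\xi_j=\del/\del z_j$ and $\zeta_j=d\ov z_j$. Denote by $\iota_j$ and $\ov\iota_j$ the interior products with $\del/\del z_j$ and $\del/\del\ov z_j$. Then
\[(\iota_j)_\eta=\xi_j\wedge,\qquad(d\ov z_j\wedge)_\eta=\zeta_j\wedge,\qquad
(dz_j\wedge)_\eta=\frac{\del}{\del\xi_j},\qquad(\ov\iota_j)_\eta=\frac{\del}{\del\zeta_j}.\]
The first two identities hold by the definition of $\eta$. In each of the last two, both sides are linear over functions, vanish on $1$, and have the same anticommutators with multiplication by every $\xi_l$ and $\zeta_l$. So the two sides agree.

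Since $\Omega$ has constant coefficients, $\eta$ commutes with differentiation of coefficients. The K\"ahler form has type $(1,1)$, so $\Lambda=\sum\lambda_{jl}\,\iota_j\ov\iota_l$ for some smooth functions $\lambda_{jl}$. Therefore
\[\delb_\eta=\sum_j\zeta_j\frac{\del}{\del\ov z_j},\qquad
\Lambda_\eta=\sum_{j,l}\lambda_{jl}\,\xi_j\frac{\del}{\del\zeta_l},\qquad
\del_\eta=\sum_j\frac{\del}{\del\xi_j}\frac{\del}{\del z_j},\]
and the claims can be read off from these formulas.
\end{proof}

The derivation $N=i\Lambda_\eta$ has bidegree $(1,-1)$. It is therefore nilpotent, and $e^N$ is an automorphism of the graded algebra $(\Ll,\wedge)$.

\begin{prop}\label{iso}
The tuples
\[\Ll_\Dol=(\Ll,\delb_\eta,\wedge,\del_\eta)\quad\text{and}\quad
\Ll_\dR=(\Ll,\delb_\eta+\del^*_\eta,\wedge,\del_\eta-\delb^*_\eta)\]
are BV-algebras, and $e^N:\Ll_\Dol\to\Ll_\dR$ is an isomorphism of BV-algebras commuting with $h_\eta$.
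\end{prop}

\begin{proof}
The first tuple is a BV-algebra by Lemma \ref{local} and (K1). By (K3), we have $[N,\delb_\eta]=\del^*_\eta$ and $[N,\del_\eta]=-\delb^*_\eta$, while $N$ commutes with $\del^*_\eta$, $\delb^*_\eta$ and $h_\eta$. Hence
\[e^N\delb_\eta e^{-N}=\delb_\eta+\del^*_\eta,\qquad e^N\del_\eta e^{-N}=\del_\eta-\delb^*_\eta,\qquad e^Nh_\eta e^{-N}=h_\eta.\]
So the second tuple is the image of the first under the algebra automorphism $e^N$.
\end{proof}

\begin{theo}\label{thmCY}
Let $M$ be a compact Calabi--Yau manifold, with any K\"ahler metric. With their canonical hypercommutative structures, $\Ll_\Dol$ and $\Ll_\dR$ are formal, and they are isomorphic to each other.
\end{theo}

\begin{proof}
Apply Theorem \ref{two} to the BV-algebras of Proposition \ref{iso} and the deformation retract $(\pi_\eta,h_\eta)$, with $d=\delb_\eta$, $\delta=\del^*_\eta$ and $k=(\del G)_\eta$. The two BV-operators differ by $-\delb^*_\eta$, so all the hypotheses hold by Lemma \ref{hodge}. Hence both algebras are formal, and they are quasi-isomorphic through their common subalgebra $\Ker(\del^*_\eta)$.

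Finally, $e^N$ preserves the product and intertwines the differentials and the operators $h_\eta\Delta$ of the two algebras, by Proposition \ref{iso}. It is therefore an isomorphism of hypercommutative algebras.
\end{proof}

\end{document}
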